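\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{crit}}}
\newcommand{\Hb}{\mathrm{H}_{\mathrm{BPS}}}
\newcommand{\Hv}{\mathrm{H}_{\mathrm{var}}}
\newcommand{\Ht}{\mathrm{H}_{\mathrm{tw}}}
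\newcommand{\Loc}{\mathcal{L}\mathrm{oc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\cen}{\mathrm{cen}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\mult}{mult}

\title{Critical cohomology distinguishes Langlands dual groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected reductive groups for which Safronov's Langlands duality conjecture for the critical cohomology of character stacks holds on all integral homology $3$-spheres. They are exactly the groups whose Lie algebra is isomorphic to that of the dual group. In particular, the conjecture fails for $\Sp_{2n}$ and $\SO_{2n+1}$ for every $n\geq 3$, on manifolds where the centre plays no role. The Betti numbers of the two BPS cohomologies can differ by an arbitrarily large factor.

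Using the BPS decomposition theorem of Hennecart and Kinjo, we also treat arbitrary closed oriented $3$-manifolds. For a simply connected or adjoint semisimple group $G$, the conjecture holds on all of them if and only if $G$ is isomorphic to its Langlands dual.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Character stacks translate the topology of a manifold into algebraic geometry. For a closed oriented $3$-manifold $M$ and a connected reductive group $G$, the stack $\Loc_G(M)$ of $G$-local systems is $(-1)$-shifted symplectic \cite{PTVV} and canonically oriented \cite{NS}. It therefore carries a Donaldson--Thomas perverse sheaf \cite{BBBJ}. The cohomology of this sheaf, called the critical cohomology, is a complex analogue of instanton Floer homology \cite{AM}.

The critical cohomology is expected to model the state space of Kapustin--Witten theory \cite{KW} at a generic parameter. S-duality then predicts that it does not change when $G$ is replaced by its Langlands dual $G^\vee$. This prediction is Safronov's conjecture.

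In this paper, we show that for simply connected groups, and for all reductive groups on homology spheres, the conjecture holds only when it is a tautology.

Kaubrys \cite{Kau} proved the conjecture for the $3$-torus and $G=\SL_\ell$ with $\ell$ prime. For the product of a surface and a circle, it is closely related to topological mirror symmetry for Higgs bundles \cite{BDIKP,Kin}. Kojima and Tachikawa \cite{KT} established the corresponding equality of numbers of representations for finite subgroups of $\mathrm{SU}(2)$, for the pairs $(\SL_n,\PGL_n)$ and $(\Sp_{2n},\SO_{2n+1})$. Hennecart and Kinjo \cite{HK} proved the BPS decomposition theorem for all $M$ and $G$, and used it to reduce the conjecture to a comparison of finite-dimensional BPS cohomologies.

There is a parallel conjecture for skein modules \cite{Jor}, which Pei \cite{Pei} has questioned on physical grounds. Gunningham and Safronov \cite{GS} identify completed generic skein modules with one degree of a renormalized critical cohomology. Our results do not decide the skein conjecture.

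We work with graph manifolds obtained by gluing a torus knot exterior to a Seifert manifold, so that the meridian of the knot becomes the Seifert fibre $h$. When the holonomy of $h$ is central, the knot is invisible. When it is not, hypergeometric local systems \cite{BH} on the knot exterior produce many new components, and these differ for $G$ and $G^\vee$. For example, $\SO_{2n+1}$ has a semisimple conjugacy class of dimension $2n$, whereas the smallest non-central one in $\Sp_{2n}$ has dimension $4n-4$. To control the singular components, we let the order of one exceptional fibre tend to infinity and bound their cohomology using characteristic cycles. For $\SL_2$, splices and large surgeries were studied in \cite{BC,CM}. We borrow the use of generic eigenvalues to force irreducibility from the theory of parabolic character varieties, see e.g.\ \cite{HLRV}.

\subsection{Main results}
We write $\Hc^*(\Loc_G(M))$ for the critical cohomology. We consider the conjecture of \cite[Conjecture 1.8]{HK} without any naturality or Hodge-theoretic requirement.

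\begin{conjecture}[Safronov]\label{conj}
There is an isomorphism of graded vector spaces
\[
\Hc^*(\Loc_G(M))\cong \Hc^*(\Loc_{G^\vee}(M)).
\]
\end{conjecture}

\begin{theorem}\label{thm-spheres}
Let $G$ be a connected reductive group. Conjecture \ref{conj} holds for $G$ and all integral homology spheres if and only if $\Fg\cong\Fg^\vee$.
\end{theorem}

For the basic pair of non-isomorphic dual Lie algebras, we obtain a quantitative statement.

\begin{theorem}\label{thm-BC}
Let $n\geq3$. There is an integer $D$ such that, for every $\kappa>0$, infinitely many integral homology spheres $M$ satisfy
\[
\dim\Hc^{-D}(\Loc_{\SO_{2n+1}}(M))>\kappa\cdot\dim\Hc^{-D}(\Loc_{\Sp_{2n}}(M)).
\]
For these manifolds, both critical cohomologies coincide with the BPS cohomologies in degree $-D$.
\end{theorem}

\begin{remark}
The proof of the inequality works for arbitrary orientations of the two stacks. Hence no change of orientation data restores the conjecture.
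\end{remark}

On a homology sphere, the critical cohomology depends only on the Lie algebra. Manifolds with positive first Betti number also detect the centre.

\begin{theorem}\label{thm-sc}
Let $G$ be a semisimple group which is simply connected or adjoint. Conjecture \ref{conj} holds for $G$ and all closed oriented $3$-manifolds if and only if $G\cong G^\vee$, that is, if and only if $G$ is a product of groups of types $\mathrm{G}_2$, $\mathrm{F}_4$ and $\mathrm{E}_8$.
\end{theorem}

The groups $\SO_{2n}$ and the half-spin groups are isomorphic to their duals, so we deduce the following.

\begin{corollary}
Let $G$ be an almost simple group, not of the form $\SL_n/\mu_d$ with $1<d<n$. Conjecture \ref{conj} holds for $G$ and all closed oriented $3$-manifolds if and only if $G\cong G^\vee$.
\end{corollary}

We do not settle the case of $\SL_n/\mu_d$ with $1<d<n$ and $d^2\neq n$.

\subsection{Notations and conventions}
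\begin{enumerate}
\item We work over $\BC$. Sheaves have rational coefficients unless stated otherwise. Dimension and smoothness refer to classical truncations.
\item The semisimple part of $x\in G$ is $x^{\sss}$, its centralizer is $\rmZ_G(x)$, and the centre of $G$ is $\rmZ(G)$. Lie algebras are denoted by gothic letters.
\item Centralizers of semisimple elements are connected when $[G,G]$ is simply connected (Steinberg). We use this without comment.
\item Reductive Lie algebras carry a non-degenerate invariant form which is a positive multiple of the Killing form on each simple factor. Positive rescalings do not affect vanishing cycles.
\item For an open and closed substack $\CX\subset\Loc_G(M)$, we set $\Hc^*(\CX)=\rmH^*(\CX,\varphi)$, where $\varphi$ is the Donaldson--Thomas sheaf. We abbreviate $\Hc^*(\Loc_G(M))$ to $\Hc^*(G)$.
\item A set of affine schemes is \emph{bounded} if its members are isomorphic to fibres of a single closed subscheme of $\mathbb{A}^N\times B$ over a scheme $B$ of finite type.
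\end{enumerate}

\section{Critical cohomology of character stacks}

\subsection{The Donaldson--Thomas sheaf}
The orientation of \cite{NS} is given by a trivialization of the determinant of the cotangent complex of $\Loc_G(M)$. At a local system $\rho$, it is the Reidemeister torsion of the cellular complex $C^*(M,\Fg_\rho)$. We call it the \emph{torsion}. Let $\CX=R/G$, where $R$ is an open and closed subscheme of $\Hom(\pi_1M,G)$. We use the following properties, for which see \cite[Theorem 6.9]{BBDJS}, \cite[Theorem 4.8]{BBBJ} and \cite[\S6]{BDIKP}.
\begin{enumerate}
\item[(P1)] The pullback of $\varphi$ to $R$ is $\CP[-\dim G]$, where $\CP$ is a perverse sheaf whose pointwise Euler characteristic is the Behrend function $\nu_R$. In particular, $\Hc^i(\CX)=0$ for $i<-\dim\CX$.
\item[(P2)] If $\CX$ is smooth, the torsion is a section of $K_{\CX}^{\otimes2}$, and $\varphi[-\dim\CX]$ is the rank one local system attached to the $\mu_2$-torsor of its square roots.
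\item[(P3)] The sheaf $\varphi$ is functorial for \'etale maps preserving the symplectic structure and the torsion. On a product, it is the external tensor product.
\end{enumerate}
For a torus $S$, we have $\Loc_S(M)=\Hom(\rmH_1(M,\BZ),S)\times\rmB S$ as classical stacks, and $\varphi$ is a shifted constant sheaf.

\begin{lemma}\label{lem-isogeny}
Let $G\to G'$ be an isogeny with kernel $F$. The image $\CX$ of $\Loc_G(M)\to\Loc_{G'}(M)$ is the open and closed substack where the obstruction class in $\rmH^2(M,F)$ vanishes, and
\[
\Hc^*(\CX)=\Hc^*(G)^{\rmH^1(M,F)}.
\]
If $\rmH_1(M,\BZ)$ is torsion-free, the obstruction class is a homomorphism $\rmH_2(M,\BZ)\to F\cap[G,G]$.
\end{lemma}
\begin{proof}
The map $\Loc_G(M)\to\CX$ is a torsor under the finite Picard groupoid of $F$-local systems. It preserves the adjoint local system, hence the symplectic structure and the torsion. So the formula follows from (P3). If $\rmH_1$ is torsion-free, then $\rmH^2(M,F)=\Hom(\rmH_2(M,\BZ),F)$. The value of the obstruction class on a surface is a product of commutators of lifts of holonomies.
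\end{proof}

\subsection{BPS cohomology}
The BPS cohomology $\Hb^*(G)$ is the cohomology of a perverse sheaf on the character variety, so it is finite-dimensional. For a Levi subgroup $L$, we let $W_G(L)$ be the relative Weyl group.

\begin{theorem}[{\cite[Theorem 5.2]{HK}}]\label{thm-HK}
Parabolic induction gives a natural isomorphism
\[
\bigoplus_L\bigl(\Hb^*(L)\otimes\rmH^*(\rmB\rmZ(L))[-\dim\rmZ(L)]\bigr)^{W_G(L)}\cong\Hc^*(G),
\]
where $L$ runs over the conjugacy classes of Levi subgroups. It is induced by an isomorphism of complexes on the character variety of $G$.
\end{theorem}

\section{A family of graph manifolds}\label{sec-family}

\subsection{Construction}
Fix $g\in\{0,1\}$, an integer $k\geq1$, and pairwise coprime odd positive integers $p_1,\dots,p_{k-1}$ with product $P$. For $i<k$, fix $b_i$ with $b_iP/p_i\equiv1 \pmod{p_i}$. Our manifolds depend on two further parameters: an odd integer $q\geq3$ and a positive integer $p\equiv1\pmod{2P}$. In every limit $p\to\infty$, the parameter $q$ is held fixed.

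Set $p_k=p$, $q_1=q$, $q_2=q+2$ and $Q=q_1q_2$. There are integers $b_k,c_1,c_2$ with
\begin{equation}\label{eq-euler}
\sum_{i=1}^k\frac{b_i}{p_i}=Q+\frac1{Pp},\qquad \frac{c_1}{q_1}+\frac{c_2}{q_2}=\frac1Q,
\end{equation}
and we choose $c_1,c_2$ depending only on $q$.

Let $M_1$ be the Seifert manifold over an oriented surface of genus $g$ with one boundary circle, with exceptional fibres $(p_i,b_i)$ and regular fibre $h$. Let $M_2$ be the Seifert manifold over a disc with exceptional fibres $(q_j,c_j)$ and regular fibre $z$. Glue them along their boundaries, exchanging the fibre and the section. We obtain a closed oriented manifold $M=M_{p,q}$. Its fundamental group has generators $u,v,x_1,\dots,x_k,y_1,y_2,h,z$, with $u=v=1$ if $g=0$, and relations
\begin{gather}
[h,u]=[h,v]=[h,x_i]=1,\qquad x_i^{p_i}=h^{b_i},\qquad [u,v]x_1\cdots x_k=z,\label{eq-R1}\\
[z,y_j]=1,\qquad y_j^{q_j}=z^{c_j},\qquad y_1y_2=h.\label{eq-R2}
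\end{gather}
By \eqref{eq-euler}, the group $\rmH_1(M_2,\BZ)$ is freely generated by $h$, and $z=Qh$ in it. (The manifold $M_2$ is a torus knot exterior with meridian $h$.) The remaining abelianized relations between $x_1,\dots,x_k,h$ have determinant $\pm Pp(\sum b_i/p_i-Q)=\pm1$. Hence
\[
\rmH_1(M,\BZ)=\BZ^{2g}.
\]

\subsection{Holonomy of the fibre}

\begin{lemma}\label{lem-stochastic}
For each $d$, there is a finite subset $E_d$ of the closed unit disc with the following property. Let $h,z$ be commuting automorphisms of a $d$-dimensional vector space over an algebraically closed field, with generalized eigenspaces $V_\lambda$ and $V'_\mu$ respectively. Let $\lg$ be a homomorphism from a multiplicative group containing their eigenvalues to a complex vector space. Suppose that $e_1,e_2\in\BC$ satisfy
\[
\lg\det(z|V_\lambda)=e_1\lg\det(h|V_\lambda),\qquad \lg\det(h|V'_\mu)=e_2\lg\det(z|V'_\mu)
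\]
for all $\lambda,\mu$. If $e_1e_2\notin E_d$, then $\lg\lambda=0$ for all eigenvalues $\lambda$ of $h$.
\end{lemma}
\begin{proof}
Put $d_{\lambda\mu}=\dim (V_\lambda\cap V'_\mu)$. The hypotheses read
\[
\sum_\mu\frac{d_{\lambda\mu}}{\dim V_\lambda}\lg\mu=e_1\lg\lambda,\qquad \sum_\lambda\frac{d_{\lambda\mu}}{\dim V'_\mu}\lg\lambda=e_2\lg\mu.
\]
So a product of two stochastic matrices multiplies the vector $(\lg\lambda)_\lambda$ by $e_1e_2$. Only finitely many such products occur for given $d$. We take for $E_d$ the set of their eigenvalues.
\end{proof}

By \eqref{eq-R1} and \eqref{eq-R2}, the lemma applies to any complex representation of $\pi_1M$, with $\lg\colon\BC^\times\to\BC^\times\otimes_\BZ\BC$ and with $e_1,e_2$ the two numbers in \eqref{eq-euler}. Since $e_1e_2>1$, the element $h^{\sss}$ has finite order, and so does each $x_i^{\sss}$. Their conjugacy classes thus take countably many values on $\Loc_G(M)$, so they are locally constant. We obtain a decomposition into open and closed substacks
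\[
\Loc_G(M)=\coprod_s\CX_s,
\]
where $h^{\sss}$ is conjugate to $s$ on $\CX_s$. We let $\CX_{\cen}$ be the union of the $\CX_s$ with $s$ central.

\begin{lemma}\label{lem-dim}
Suppose that $g=0$, that $G$ has rank $r$ and that $[G,G]$ is simply connected. Then
\[
\dim\CX_s\leq k(\dim\rmZ_G(s)-r)+\dim G.
\]
\end{lemma}
\begin{proof}
A representation is determined by $h$, $y_1$ and the $x_i$. Given $h$, each $x_i$ lies in $\rmZ_G(h^{\sss})$, and $x_i^{\sss}$ lies in one of finitely many conjugacy classes of this group. So $x_i$ varies in a set of dimension at most $\dim\rmZ_G(s)-r$.
\end{proof}

\subsection{The central part}
Let $G$ be simply connected and semisimple, with maximal torus $T$ of dimension $r$. We call $\xi\in T$, and its conjugacy class, \emph{$m$-generic} if $\varpi(\xi)^m\neq1$ for every Weyl conjugate $\varpi$ of a fundamental weight. For fixed $m$, all but $O(p^{r-1})$ of the $p^r$ $p$-th roots in $T$ of a given element are regular and $m$-generic.

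\begin{lemma}\label{lem-generic}
Suppose that $[u,v]x_1\cdots x_k=z$ in $G$, that the semisimple parts of $x_1,\dots,x_{k-1},z$ have order dividing $m$, and that $x_k^{\sss}$ is $m$-generic. Then no non-zero vector of $\Fg$ is fixed by $u$, $v$ and all $x_i$.
\end{lemma}
\begin{proof}
Otherwise these elements lie in a maximal parabolic subgroup. Applying its fundamental character to the relation contradicts genericity.
\end{proof}

The following upper bound is used in both main theorems.

\begin{theorem}\label{thm-central}
Let $G$ be simply connected and semisimple of rank $r$. For each $i$, there is a constant $\kappa_i$ independent of $q$ such that
\[
\limsup_{p\to\infty}p^{-r}\dim\Hc^i(\CX_{\cen})\leq\kappa_i.
\]
\end{theorem}
\begin{proof}
Fix an embedding $G\subset\GL_d$. For $s\in\rmZ(G)$ and a conjugacy class $C$ of $p$-th roots of $s^{b_k}$, let $R_{s,C}$ be the open and closed subscheme of $\Hom(\pi_1M,G)$ on which $h^{\sss}=s$ and $x_k^{\sss}\in C$. There are at most $|\rmZ(G)|\,p^r$ pairs $(s,C)$.

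Over the coordinate ring $A$ of $R_{s,C}$, the matrix $s^{-1}h-1$ is nilpotent. So $h=s\exp N$ for a nilpotent matrix $N\in\Fg\otimes A$, which commutes with $u,v,x_i$. Put $\beta=b_k/p$. The relation $x_k^p=h^{b_k}$ says that $x'=x_k\exp(-\beta N)$ is a $p$-th root of $s^{b_k}$. The scheme of such roots is a disjoint union of reduced conjugacy classes. Hence
\begin{equation}\label{eq-exp}
h=s\exp N,\qquad x_k=x'\exp(\beta N),\qquad x'\in C(A).
\end{equation}

\emph{Step 1: generic classes.} At a closed point, \eqref{eq-R2} gives $\det(z|V'_\mu)=\det(h|V'_\mu)^Q$. So the order of $z^{\sss}$ divides $m=|\rmZ(G)|\,d!\,P$, as does the order of $x_i^{\sss}$ for $i<k$.

Suppose that $C$ is $m$-generic. By Lemma \ref{lem-generic}, the map of free $A$-modules $(\Ad w-1)_{w\in\{u,v,x_i\}}$ with source $\Fg\otimes A$ is injective at every closed point. It is therefore injective, and $N=0$. Thus $h=s$ is central, so $y_1,y_2,z$ commute and are determined by $h$. Consequently
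\begin{equation}\label{eq-generic}
R_{s,C}\cong\{(u,v,x_1,\dots,x_k): x_i^{p_i}=s^{b_i}\ (i<k),\ x_k\in C,\ [u,v]x_1\cdots x_k=s^Q\}.
\end{equation}
These schemes belong to a bounded set which is independent of $p$ and $q$. By Lemma \ref{lem-betti}, the number $\dim\Hc^i(R_{s,C}/G)$ is bounded independently of $p$, $q$, $s$ and the generic class $C$.

\emph{Step 2: the remaining classes.} There are $O(p^{r-1})$ of these. By Lemma \ref{lem-betti}, it suffices to show that, for fixed $q$, the schemes $R_{s,C}$ form a bounded set as $p$ and $C$ vary.

Let now $C$ be any semisimple class and $\beta$ any complex number. Consider tuples $(N,x',u,v,x_1,\dots,x_{k-1},y_1,y_2,z)$, where $x'\in C$ commutes with $N\in\Fg$. Let $I$ be the ideal generated by the non-leading coefficients of the characteristic polynomial of $N$. Impose $I^j=0$, so that $N^{dj}=0$. Define $h$ and $x_k$ by \eqref{eq-exp}, and impose all relations \eqref{eq-R1} and \eqref{eq-R2} except $x_k^p=h^{b_k}$. This defines a finitely generated algebra $A_j$, with $A_j=A_{j+1}/I^j$. As $(s,C,\beta)$ varies, the $A_j$ are the fibres of a family of finite type over a base $B$ of finite type, and $B$ does not depend on $j$.

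Put $e_1=\beta+\sum_{i<k}b_i/p_i$ and $e_2=1/Q$. Let $B'\subset B$ be the open subset where $e_1e_2\notin E_d$. It contains the parameters of all the $R_{s,C}$.

We claim that, at every complex point of $B'$, the ideal $I$ is nilpotent in the Noetherian $I$-adically complete ring $\widehat A=\varprojlim A_j$. If not, there is a homomorphism $\widehat A\to\BC[[t]]$ under which $I$ generates a non-zero proper ideal. The eigenvalues of $N$ are then Puiseux series of positive valuation, not all zero. For a unit $\lambda$ in the ring of Puiseux power series, set $\lg\lambda=\log(\lambda/\lambda(0))$. Since $s$ and $x'$ have constant eigenvalues, we have
\[
\lg\det(x_k|V_\lambda)=\beta\operatorname{tr}(N|V_\lambda)=\beta\lg\det(h|V_\lambda).
\]
Together with the imposed relations, this verifies the hypotheses of Lemma \ref{lem-stochastic}. So all eigenvalues of $N$ vanish, a contradiction.

The subsets of $B'$ on which $I^j=0$ in $A_{j+1}$ are constructible. By Nakayama's lemma, this condition means that $I^j=0$ in $\widehat A$, so the subsets increase with $j$. By the claim, they cover $B'(\BC)$. Since $\BC$ is uncountable, one of them equals $B'$. For this $j$, every $R_{s,C}$ is of the form $\operatorname{Spec}A_j$, which proves boundedness.
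\end{proof}

\subsection{Rigid components}
Our lower bounds come from the following classical theorem.

\begin{theorem}[{Levelt, see \cite[Proposition 3.3, Theorem 3.5]{BH}}]\label{thm-levelt}
Given two coprime monic polynomials of degree $d$ with non-zero constant terms, there are $A,B\in\GL_d$ with these characteristic polynomials such that $A-B$ has rank one. The pair $(A,B)$ is irreducible and unique up to conjugation.
\end{theorem}

We recall a standard computation. The differential of the map $(u,v,x_i)\mapsto[u,v]x_1\cdots x_k$, with each $x_i$ in a fixed conjugacy class of a reductive group, has cokernel dual to the space of vectors in the Lie algebra fixed by $u$, $v$ and all $x_i$.

\begin{lemma}\label{lem-rigid}
Let $G$ be adjoint, let $s\in G$ be semisimple and put $H=\rmZ_G(s)$. Let $\eta_1,\eta_2\in G$ satisfy $\eta_j^{q_j}=1$ and $\eta_1\eta_2=s$. Assume that the pair $(\eta_1,\eta_2)$ has closed orbit and trivial stabilizer, and that the dimensions of the conjugacy classes of $\eta_1$ and $\eta_2$ add up to $\dim G+\dim H$. Let $X$ be a union of connected components of the scheme
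\[
\{u,v,x_i\in H:\ x_i^{p_i}=s^{b_i},\ [u,v]x_1\cdots x_k=1\},
\]
and assume that no point of $X$ fixes a non-zero vector of $\Fh$. Then $X$ is smooth, and setting $h=s$, $z=1$, $y_j=\eta_j$ defines an open and closed immersion $X\to\Loc_G(M)$.
\end{lemma}
\begin{proof}
Smoothness follows from the computation just recalled. The conjugation map $G\times X\to\Hom(\pi_1M,G)$ is a closed immersion, because the orbit of $(\eta_1,\eta_2)$ is closed and free. It remains to show that this map is surjective on tangent spaces.

Consider a first order deformation $w(1+\epsilon\dot w)$ of each generator $w$. The vector $\dot z$ is fixed by $\eta_1$ and $\eta_2$, so $\dot z=0$. After conjugation, we may assume that $\dot h\in\Fh$. For $w\in\{u,v,x_i\}$, commutation with $h$ gives
\[
(\Ad s^{-1}-1)\dot w=(\Ad w^{-1}-1)\dot h.
\]
The left side lies in $\Fh^\perp$ and the right side in $\Fh$. Both vanish, so $\dot w\in\Fh$ and $\dot h=0$.

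Each $y_j$ has finite order, so it stays in its conjugacy class. The multiplication map on the product of these two classes is smooth at $(\eta_1,\eta_2)$, of relative dimension $\dim H$. Its fibre over $s$ is therefore locally the $H$-orbit. After conjugation by $H$, we may assume that $\dot y_j=0$. The deformation is then tangent to $X$.
\end{proof}

\section{Proof of the theorems for homology spheres}

In this section we take $g=0$, so that $M$ is an integral homology sphere. By Lemma \ref{lem-isogeny}, isogenous groups have the same critical cohomology.

\subsection{Types $\mathrm{B}$ and $\mathrm{C}$}
Let $G$ be $\Sp_{2n}$ or $\Spin_{2n+1}$, with $n\geq3$. It has $2n^2$ roots.

The centralizer of a non-central semisimple element of $\Sp_{2n}$ is contained in $\GL_n$ or in some $\Sp_{2a}\times\Sp_{2n-2a}$ with $0<a<n$. These have codimensions $n^2+n$ and $4a(n-a)$. In $\Spin_{2n+1}$, its Lie algebra is contained in some $\mathfrak{so}_{2a+1}\oplus\mathfrak{so}_{2n-2a}$ with $0\leq a<n$, of codimension $(2a+1)(2n-2a)$. Thus, for non-central semisimple $s$,
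\begin{equation}\label{eq-codim}
\dim G-\dim\rmZ_G(s)\geq\begin{cases}4n-4&\text{if }G=\Sp_{2n},\\ 2n&\text{if }G=\Spin_{2n+1}.\end{cases}
\end{equation}
Note that $4n-4\geq2n+2$. We set
\[
D_0(n)=2kn^2-2\dim G,\qquad D_1(n)=k(2n^2-2n)-\dim\SO_{2n}.
\]

\begin{proposition}\label{prop-lower}
Assume that $k\geq2\dim G+2$ and that $p_i>2n$ for all $i$. Then
\[
\liminf_{p\to\infty}p^{-n}\dim\Hc^{-D_0(n)}(G)\geq\frac1{2^nn!}
\]
and
\[
\liminf_{p\to\infty}p^{-n}\dim\Hc^{-D_1(n)}(\SO_{2n+1})\geq\frac1{2^nn!}\binom{(q_1-1)/2}{n}\binom{(q_2-1)/2}{n}.
\]
\end{proposition}
\begin{proof}
Let $G'$ be $G$ or $\Spin_{2n}$. For $i<k$, fix a regular semisimple class $C_i\subset G'$ of order $p_i$. Such a class exists because $p_i>2n$ is odd. Let $C_k$ be the class of a regular $m$-generic element $\xi$ with $\xi^p=1$, where $m$ is as in the proof of Theorem \ref{thm-central}. There are $(1+o(1))p^n$ choices of $\xi$ in a maximal torus. At most $2^nn!$ of them have the same eigenvalues in the standard representation. By Lemmas \ref{lem-generic} and \ref{lem-products}, the scheme
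\[
X=\{(\bar x_i)\in C_1\times\dots\times C_k:\ \bar x_1\cdots\bar x_k=1\}
\]
is smooth and connected, and $\rmH^1(X,\BF_2)=0$.

First take $G'=G$. By \eqref{eq-generic} with $s=1$, the stack $X/G$ is a connected component of $\Loc_G(M)$, of dimension $D_0(n)$. Since $G$ is connected, every $\mu_2$-torsor on it is trivial. By (P2), it contributes one dimension in degree $-D_0(n)$. This proves the first inequality.

Now take $G'=\Spin_{2n}$, and let $s=\operatorname{diag}(-1,\dots,-1,1)\in\SO_{2n+1}$. Its centralizer $H$ is isomorphic to $\mathrm{O}_{2n}$. For $j=1,2$, choose a subset $\Lambda_j\subset\mu_{q_j}$ of cardinality $2n+1$ which is stable under inversion. There are $\binom{(q_j-1)/2}{n}$ choices. The sets $\Lambda_1$ and $-\Lambda_2$ are disjoint, so Theorem \ref{thm-levelt} provides a pair $(A,B)$ with these sets of eigenvalues.

By uniqueness, this pair is isomorphic to its contragredient. It is irreducible of odd dimension, so it preserves a non-degenerate symmetric form. We have $\det A=1$ and $\det B=-1$, so $AB^{-1}$ is a reflection. After conjugation, the elements $\eta_1=A$ and $\eta_2=-B^{-1}$ lie in $\SO_{2n+1}$ and satisfy $\eta_j^{q_j}=1$ and $\eta_1\eta_2=s$. By irreducibility, their orbit is closed and their stabilizer is trivial. Both are regular, and $4n^2=\dim\SO_{2n+1}+\dim H$. So they satisfy the hypotheses of Lemma \ref{lem-rigid}.

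All $p_i$ and $Q$ are odd, so \eqref{eq-euler} shows that $\sum b_i$ is even. The substitution $x_i=s^{b_i}\bar x_i$ therefore identifies the scheme in Lemma \ref{lem-rigid} with
\[
\{\bar x_i\in\SO_{2n}:\ \bar x_i^{p_i}=1,\ \bar x_1\cdots\bar x_k=1\}.
\]
Each $\bar x_i$ has a unique lift of odd order to $\Spin_{2n}$, and the product of these lifts is locally constant. Hence $X$ is a connected component of this scheme, and so of $\Loc_{\SO_{2n+1}}(M)$. It has dimension $D_1(n)$, and by (P2) it contributes one dimension in degree $-D_1(n)$. These components are distinguished by the eigenvalues of $\bar x_k$, $y_1$ and $y_2$, which gives the second inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm-spheres}}
By Lemma \ref{lem-isogeny} and (P3), the Poincar\'e series of $\Hc^*(G)$ on any integral homology sphere is the product of the series of the simple factors of $\Fg$ and of a factor depending only on $\dim\rmZ(G)$. This proves the conjecture when $\Fg\cong\Fg^\vee$.

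Suppose now that $\Fg\not\cong\Fg^\vee$. Each of these factors is non-zero in the domain $\BZ((t))$, since the trivial local system forms a smooth connected component on which $\varphi$ is constant. So we may cancel the factors common to $\Fg$ and $\Fg^\vee$. We are left with
\[
\Fg=\Fg_1\oplus\dots\oplus\Fg_a,
\]
where $\Fg_j$ has type $\mathrm{B}_{n_j}$ or $\mathrm{C}_{n_j}$ with $n_j\geq3$, and factors of equal rank have the same type. Exchanging $\Fg$ and $\Fg^\vee$ if necessary, we may assume that $\Fg_1$ has type $\mathrm{B}_n$, where $n=\min_j n_j$.

Put $r=\sum n_j$ and $\delta=\sum2n_j^2$. Take $k=2\dim\Fg+2$ and $p_i>2r$, and set
\[
D=D_1(n)+\sum_{j>1}D_0(n_j)\geq k(\delta-2n)-2\dim\Fg.
\]
By Proposition \ref{prop-lower} and the K\"unneth formula,
\begin{equation}\label{eq-large}
\lim_{q\to\infty}\liminf_{p\to\infty}p^{-r}\dim\Hc^{-D}(G)=\infty.
\end{equation}

Let $G'$ be the simply connected group with Lie algebra $\Fg^\vee$. Its factors have type $\mathrm{C}_{n'}$ with $n'\geq n$, or type $\mathrm{B}_{n'}$ with $n'>n$. By \eqref{eq-codim}, the centralizer of a non-central semisimple element $s\in G'$ has codimension at least $2n+2$. Lemma \ref{lem-dim} gives
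\begin{equation}\label{eq-gap}
\dim\CX_s\leq k(\delta-2n-2)+\dim\Fg<D.
\end{equation}
By (P1), we get $\Hc^{-D}(G^\vee)=\Hc^{-D}(G')=\Hc^{-D}(\CX_{\cen})$. By Theorem \ref{thm-central},
\begin{equation}\label{eq-small}
\limsup_{p\to\infty}p^{-r}\dim\Hc^{-D}(G^\vee)\leq\kappa_{-D}\qquad\text{for all }q.
\end{equation}
Choosing first $q$ and then $p$ large, we see that the conjecture fails for $M_{p,q}$. \qed

\subsection{Proof of Theorem \ref{thm-BC}}
The inequality follows from \eqref{eq-large} and \eqref{eq-small} with $a=1$. The left side is unbounded as $p\to\infty$, so we obtain infinitely many manifolds.

A proper Levi subgroup $L$ of $\Sp_{2n}$ or $\Spin_{2n+1}$ has codimension at least $4n-2\geq 2n+2$. As in \eqref{eq-gap}, Lemma \ref{lem-dim} gives $\dim\Loc_L(M)<D$, so $\Hc^{-D}(L)=0$. By isogeny, the same holds for the proper Levi subgroups of $\SO_{2n+1}$. The summand indexed by $L$ in Theorem \ref{thm-HK} embeds in $\Hc^*(L)$, by the same theorem applied to $L$. Hence only the BPS cohomology of the group itself contributes in degree $-D$. \qed

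\section{Proof of the theorem for simply connected groups}

In this section we take $g=1$ and $k=1$. The group $\rmH_1(M,\BZ)$ has basis $u,v$, and $\rmH_2(M,\BZ)$ has as a basis the two tori with fundamental groups $\langle u,h\rangle$ and $\langle v,h\rangle$. We write $M=M_0\cup M'$, where $M_0=\Sigma\times S^1$ for a torus $\Sigma$ with one boundary circle, and $\pi_1M_0$ is generated by $u,v,h$.

\subsection{Twisting}
Let $G$ be connected reductive and let $s\in G$ be semisimple. Put $H=\rmZ_G(s)$ and $S=\rmZ(H^\circ)^\circ$. We call two representations with $h^{\sss}=s$ \emph{twists} of each other if they agree on all generators other than $u,v$, and agree modulo $S$ on $u$ and $v$.

\begin{lemma}\label{lem-torsion}
If $\rho$ and $\rho'$ are twists of each other, then $C^*(M,\Fg_\rho)$ and $C^*(M,\Fg_{\rho'})$ are canonically quasi-isomorphic, compatibly with the torsion.
\end{lemma}
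\begin{proof}
On $M_0$ we have $\Fg_\rho=\Fh_\rho\oplus\Fh_\rho^\perp$. For a product cell structure on $M_0$, the subcomplex $C^*(M_0,\partial M_0;\Fh^\perp_\rho)$ is the shifted cone of $\Ad h-1$ on $C^*(\Sigma,\partial\Sigma;\Fh_\rho^\perp)$. It is acyclic, with torsion $\det(\Ad h-1|\Fh^\perp)^{\pm1}$ up to a sign fixed by the cell structure. The quotient complex, with its cellular volume element, depends only on $\Fh_\rho|_{M_0}$ and $\Fg_\rho|_{M'}$. None of these data is changed by twisting. We conclude by the multiplicativity of torsion.
\end{proof}

\begin{lemma}\label{lem-trivial}
Suppose that $H$ is connected, and let $F\subset\rmZ(G)\cap S$ be a finite subgroup. Then $\rmH^1(M,F)=F^2$ acts trivially on $\Hc^*(\CX_s)$.
\end{lemma}
\begin{proof}
The map $\Loc_H(M_0)\to\Loc_G(M_0)$ identifies the locus $h^{\sss}=s$ with the locus where $h^{\sss}$ is conjugate to $s$. It is \'etale along this locus, because $C^*(M_0,\Fh^\perp_\rho)$ is acyclic. So $\CX_s$ is an open and closed substack of the Lagrangian intersection
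\[
\Loc_H(M_0)\times_{\Loc_G(\partial M_0)}\Loc_G(M').
\]
The abstract group $S(\BC)^2=\rmH^1(\Sigma,\partial\Sigma;S(\BC))$ acts by twisting on $\Loc_H(M_0)$ over $\Loc_H(\partial M_0)$. This action is induced by the action on $\rmB H$ of the classifying space of the discrete group $S(\BC)$. The latter action preserves the $2$-shifted symplectic form canonically, because the space of $2$-shifted closed $2$-forms on $\rmB H$ is discrete \cite[\S1.2]{PTVV}. Hence twisting preserves the Lagrangian structure of $\Loc_H(M_0)$, and so the symplectic structure of $\CX_s$. It preserves the torsion by Lemma \ref{lem-torsion}.

By (P3), the action of $F^2$ on the finite-dimensional $\BQ$-vector space $\Hc^i(\CX_s)$ thus extends to the torsion subgroup of $S(\BC)^2$. Torsion subgroups of $\GL_N(\BQ)$ are finite, and a divisible group has no non-trivial finite quotient. So the action is trivial.
\end{proof}

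\subsection{Variant and twisted cohomology}
Let $G$ be simply connected and semisimple with centre $Z$. For a Levi subgroup $L$, put $\bar L=L/Z$. Let $\Hv^*(L)$ be the sum of the non-trivial isotypic components of $\Hc^*(L)$ under $\rmH^1(M,Z)$. Let $\Ht^*(\bar L)$ be the critical cohomology of the part of $\Loc_{\bar L}(M)$ with non-zero obstruction class in $\rmH^2(M,Z)$. By Lemma \ref{lem-isogeny},
\begin{equation}\label{eq-cancel}
\Hc^*(G)\cong\Hc^*(\bar G)\iff\Hv^*(G)\cong\Ht^*(\bar G).
\end{equation}

The isomorphism of Theorem \ref{thm-HK} is natural, so it commutes with $\rmH^1(M,Z)$. It is also defined over the character variety. It therefore restricts to decompositions of $\Hv^*(G)$ and $\Ht^*(\bar G)$, in terms of the variant and twisted parts of the BPS cohomologies. Lemmas \ref{lem-trivial} and \ref{lem-isogeny} give
\begin{equation}\label{eq-vanish}
\Hv^*(L)=0\ \text{ if $\rmZ(L)$ is connected},\qquad \Ht^*(\bar L)=0\ \text{ if }Z\cap[L,L]=1.
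\end{equation}

We first treat prime rank. For $\omega\in\rmH^2(M,\mu_\ell)$, let $\Loc^\omega_\ell\subset\Loc_{\PGL_\ell}(M)$ be the substack with obstruction class $\omega$.

\begin{proposition}\label{prop-prime}
Let $\ell$ be a prime, and let $q$ run over the integers $q\equiv-1\pmod{2\ell}$.
\begin{enumerate}
\item The number $\limsup_{p\to\infty}p^{1-\ell}\dim\Hv^*(\SL_\ell)$ is bounded independently of $q$.
\item For $\omega\neq0$, the number $\liminf_{p\to\infty}p^{1-\ell}\dim\Hc^*(\Loc_\ell^\omega)$ tends to infinity with $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The centralizers of non-central semisimple elements of $\SL_\ell$ are the proper Levi subgroups. Their centres are connected because $\ell$ is prime. Lemma \ref{lem-trivial} gives $\Hv^*(\SL_\ell)\subset\Hc^*(\CX_{\cen})$. By \eqref{eq-vanish} and Theorem \ref{thm-HK}, we also have $\Hv^*(\SL_\ell)\subset\Hb^*(\SL_\ell)$. Since $\pi_1M$ is generated by five elements, the latter lies in degrees $|i|\leq5\dim\SL_\ell$. Now apply Theorem \ref{thm-central} in each of these degrees.

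(2) Let $\tilde s\in\GL_\ell$ be diagonal with set of eigenvalues $\mu_\ell$, and let $s$ be its image in $\PGL_\ell$. Then $H=T\rtimes\BZ/\ell$, where $T$ is the diagonal torus and $\BZ/\ell$ is generated by an $\ell$-cycle. The commutator with $\tilde s$ identifies $\pi_0H$ with $\mu_\ell$.

Fix $\theta\in\mu_{q_1}\smallsetminus\{1\}$. For a subset $\Lambda\subset\mu_{q_2}$ of cardinality $\ell$, choose $\gamma\in\BC^\times$ with $\theta\gamma^\ell\prod_{\lambda\in\Lambda}\lambda=\det\tilde s$. The sets $\gamma\Lambda$ and $\mu_\ell$ are disjoint, since otherwise $\theta\in\pm\mu_{q_2}$. Theorem \ref{thm-levelt} gives a matrix $B$ with eigenvalues $\gamma\Lambda$ such that $\tilde sB^{-1}$ is a complex reflection of determinant $\theta$. Let $\eta_1,\eta_2\in\PGL_\ell$ be the images of $\tilde sB^{-1}$ and $B$.

We have $\eta_j^{q_j}=1$ and $\eta_1\eta_2=s$. The pair is irreducible, so its orbit is closed. An element of its stabilizer commutes with the lift of $\eta_j$ up to a scalar in $\mu_\ell\cap\mu_{q_j}=1$, so it is trivial by Schur's lemma. The two classes have dimensions $2\ell-2$ and $\ell^2-\ell$, which add up to $\dim\PGL_\ell+\dim H$. So $\eta_1,\eta_2$ satisfy the hypotheses of Lemma \ref{lem-rigid}.

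The values of $\omega$ on the two basis tori determine elements $u_0,v_0\in\BZ/\ell\subset H$, not both trivial. The map $(t_1,t_2)\mapsto[t_1u_0,t_2v_0]$ is a homomorphism $T^2\to T$. It is surjective, because an $\ell$-cycle has no non-zero fixed vector in $\Fh=\operatorname{Lie}T$. For each of the $p^{\ell-1}$ elements $x_1\in T$ with $x_1^p=s^{b_1}$, the scheme
\[
X=\{(u,v)\in Tu_0\times Tv_0:\ [u,v]=x_1^{-1}\}
\]
is thus a torsor under a diagonalizable group. By Lemma \ref{lem-rigid}, it is open and closed in $\Loc_\ell^\omega$.

Any two points of $X$ are twists of each other. The translation-invariant vector fields on $X$ are given by fixed cocycles in $C^1(M_0,\partial M_0;\Fh_\rho)$. Their Poincar\'e pairing with $\rmH^2(M,\Fg_\rho)$ involves only $\Fh_\rho|_{M_0}$, which is constant along $X$. By Lemma \ref{lem-torsion}, the torsion is therefore a translation-invariant section of $K_X^{\otimes2}$. So it is the square of an invariant volume form, and $\Hc^*(X)\neq0$ by (P2).

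Different $x_1$ give disjoint substacks, and so do subsets $\Lambda$ which are not translates of each other. Hence $\dim\Hc^*(\Loc_\ell^\omega)\geq p^{\ell-1}\binom{q_2}{\ell}/q_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sc}}
The conjecture is symmetric in $G$ and $G^\vee$, and it is trivial if $G\cong G^\vee$. So we assume that $G$ is simply connected and $G\not\cong G^\vee$. By Theorem \ref{thm-spheres}, we may also assume that $\Fg\cong\Fg^\vee$. Then $G^\vee\cong\bar G$ and $Z\neq1$.

Let $r$ be the rank of $G$, and let $r_0$ be the smallest semisimple rank of a Levi subgroup $L$ with $Z\cap[L,L]\neq1$. The first part of the next lemma is well known, see \cite{BFM}.

\begin{lemma}\label{lem-levi}\leavevmode
\begin{enumerate}
\item Let $L$ have semisimple rank $r_0$ and $Z\cap[L,L]\neq1$. Then $[L,L]\cong\SL_\ell^a$ for a prime $\ell$ dividing $|Z|$, and some $\zeta\in Z\cap[L,L]$ projects to a generator of the centre of each factor.
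\item The smallest semisimple rank of a Levi subgroup $L$ with disconnected centre is $r_0$. If $L$ attains it, then $[L,L]\cong\SL_\ell^a$ for a prime $\ell$ dividing $|Z|$, and every non-trivial character of $\pi_0\rmZ(L)$ is non-trivial on the centre of each factor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\zeta\in Z\cap[L,L]$ of prime order $\ell$, and write $\zeta=\prod\alpha_i^\vee(t_i)$ in terms of the simple coroots of $L$. By minimality, no $t_i$ equals $1$. The tables of minuscule coweights show that a central element of a simply connected simple group has this property only if it generates the centre of some $\SL_n$. As $\zeta$ has order $\ell$, every factor is $\SL_\ell$.

(2) The centre of $L$ is disconnected if and only if the derived group of the dual Levi subgroup $L^\vee\subset G^\vee\cong\bar G$ is not simply connected. So the first two assertions follow from (1).

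Let $X^*$ be the character lattice and $\Phi_L$ the set of roots of $L$. The character group of $\pi_0\rmZ(L)$ is $(X^*\cap\BQ\Phi_L)/\BZ\Phi_L$. Suppose that $\lambda\in X^*\cap\BQ\Phi_L$ is trivial on the centre of one factor. Then its component $\lambda_1$ along this factor lies in the root lattice. Removing the factor gives a Levi subgroup $L'$ with connected centre. Hence $\lambda-\lambda_1\in X^*\cap\BQ\Phi_{L'}=\BZ\Phi_{L'}$, and $\lambda$ is trivial on $\rmZ(L)$.
\end{proof}

For a graded vector space $V$, set
\[
\mult V=\lim_{t\to1^-}(1-t^2)^{r-r_0}\sum_i\dim V^i\,t^i.
\]
For a torus $S$ of dimension $r-r_0$, we have $\mult\Hc^*(S)=4^{r-r_0}$.

We apply the BPS decomposition to $\Hv^*(G)$ and $\Ht^*(\bar G)$. Levi subgroups of semisimple rank less than $r_0$ do not contribute, by \eqref{eq-vanish} and Lemma \ref{lem-levi}. Those of semisimple rank greater than $r_0$ contribute poles of order less than $r-r_0$, because BPS cohomology is finite-dimensional. The group $W_G(L)$ acts faithfully on $\rmZ(L)^\circ$. So Molien's formula, together with Theorem \ref{thm-HK} for $L$ and $\bar L$, gives
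\begin{equation}\label{eq-mult}
\mult\Hv^*(G)=\sum_L\frac{\mult\Hv^*(L)}{|W_G(L)|},\qquad \mult\Ht^*(\bar G)=\sum_L\frac{\mult\Ht^*(\bar L)}{|W_G(L)|}.
\end{equation}
Here $L$ runs over the classes of Levi subgroups of semisimple rank $r_0$. From now on we take $q\equiv-1\pmod{2|Z|}$.

\emph{The variant part.} Let $L$ be as in Lemma \ref{lem-levi}(2), so that $r_0=a(\ell-1)$. The kernel of the isogeny $[L,L]\times\rmZ(L)^\circ\to L$ meets the derived group trivially. By Lemma \ref{lem-isogeny}, pullback embeds $\Hc^*(L)$ in $\Hc^*(\SL_\ell)^{\otimes a}\otimes\Hc^*(\rmZ(L)^\circ)$.

Both $Z$ and $\rmZ([L,L])$ surject onto $\pi_0\rmZ(L)$. By Lemma \ref{lem-trivial}, twisting by either group acts on $\Hc^*(L)$ through one and the same action of $\rmH^1(M,\pi_0\rmZ(L))$. The last assertion of Lemma \ref{lem-levi} then shows that
\[
\Hv^*(L)\subset\Hv^*(\SL_\ell)^{\otimes a}\otimes\Hc^*(\rmZ(L)^\circ).
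\]
By \eqref{eq-mult} and Proposition \ref{prop-prime}(1), the number $\limsup_{p\to\infty}p^{-r_0}\mult\Hv^*(G)$ is bounded independently of $q$.

\emph{The twisted part.} Let $L$ and $\zeta$ be as in Lemma \ref{lem-levi}(1). Consider the isogeny $\bar L\to\PGL_\ell^a\times S$, where $S=\bar L/[\bar L,\bar L]$. Take a non-zero class $\omega\in\rmH^2(M,\langle\zeta\rangle)$. Its components $\omega_1,\dots,\omega_a\in\rmH^2(M,\mu_\ell)$ are all non-zero.

Local systems in $\prod_j\Loc_\ell^{\omega_j}$ lift to $[L,L]/\langle\zeta\rangle$, hence to $[\bar L,\bar L]$. Since $\Loc_S(M)$ is connected, the image of $\Loc_{\bar L}(M)$ contains $\prod_j\Loc_\ell^{\omega_j}\times\Loc_S(M)$. Obstruction classes are computed by commutators, so every lift has obstruction class $\omega\neq0$ in $\rmH^2(M,Z)$. By Lemma \ref{lem-isogeny},
\[
\bigotimes_{j=1}^a\Hc^*(\Loc_\ell^{\omega_j})\otimes\Hc^*(S)\subset\Ht^*(\bar L).
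\]
By \eqref{eq-mult} and Proposition \ref{prop-prime}(2), the number $\liminf_{p\to\infty}p^{-r_0}\mult\Ht^*(\bar G)$ tends to infinity with $q$.

Choosing first $q$ and then $p$ large, we get $\Hv^*(G)\not\cong\Ht^*(\bar G)$. By \eqref{eq-cancel}, the conjecture fails for $M_{p,q}$. \qed

\appendix

\section{Betti numbers in bounded families}

The principle that characteristic cycles bound Betti numbers is classical, see \cite{SFFK} for an $\ell$-adic version. We need it in the following form.

\begin{lemma}\label{lem-betti}
Fix a connected reductive group $G$, an integer $i$ and a bounded set of affine schemes. There is a constant which bounds $\dim\Hc^i(R/G)$ for all $M$ and all open and closed subschemes $R\subset\Hom(\pi_1M,G)$ belonging to this set.
\end{lemma}
\begin{proof}
By the Leray spectral sequence of $R/G\to\rmB G$, it suffices to bound $\dim\rmH^*(R,\CP)$, with $\CP$ as in (P1). View $R\subset\mathbb{A}^N$ as a fibre of the given family. Let $m_j$ be the multiplicities of the irreducible components of its normal cone, and let $Y_j\subset R$ be their images. By definition \cite[\S1]{Beh}, we have $\nu_R=\sum_j(-1)^{\dim Y_j}m_j\operatorname{Eu}_{Y_j}$. So the characteristic cycle of $\CP$ is $\sum_jm_j[T^*_{Y_j}\mathbb{A}^N]$, where $T^*_{Y_j}\mathbb{A}^N$ is the conormal variety.

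By generic flatness and Noetherian induction, the normal cones of the fibres form finitely many flat families. Hence $\sum m_j$ is bounded, and the $Y_j$ belong to finitely many algebraic families of subvarieties of $\mathbb{A}^N$.

Consider the proper function $f(x)=\|x-x_0\|^2$. Varying $x_0$ translates the graph of $df$ along the fibres of the cotangent bundle. By Sard's theorem, for general $x_0$ this graph meets the singular support of $\CP$ transversally, at general points of its components. As $\CP$ is perverse, the microlocal stalk at such a point has total dimension equal to the multiplicity of the component. The Morse inequalities \cite[\S5.4, \S7.5, \S10.3]{KS} give
\[
\dim\rmH^*(R,\CP)\leq\sum_jm_j\cdot\#\{\text{critical points of $f$ on the smooth locus of }Y_j\}.
\]
These finite critical sets are fibres of finitely many semialgebraic families, so their cardinalities are bounded.
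\end{proof}

\section{Products of conjugacy classes}

The point-counting argument in Step 1 below is standard, see e.g.\ \cite{LiS}.

\begin{lemma}\label{lem-products}
Let $H$ be a simply connected almost simple group of rank $r$. Let $C_1,\dots,C_k$ be regular semisimple conjugacy classes of finite order, with $k\geq2\dim H+2$. Assume that no point of
\[
X=\{(x_i)\in C_1\times\dots\times C_k:\ x_1\cdots x_k=1\}
\]
fixes a non-zero vector of $\Fh$. Then $X$ is non-empty, smooth and connected, of dimension $k(\dim H-r)-\dim H$, and $\rmH^1(X,\BF_2)=0$.
\end{lemma}
\begin{proof}
Let $Y$ be a product of $a$ of the classes, say $C_1,\dots,C_a$, with $a>\dim H$. Let $f\colon Y\to H$ be the multiplication map.

\emph{Step 1: the fibres of $f$ are irreducible of dimension $\dim Y-\dim H$.} We give the argument for $r\geq2$, the only case used above; then $a\geq5$. Reduce to a finite field $\BF$ of large characteristic over which each $C_i$ meets a split maximal torus, in an element $x_i$. By the Frobenius formula, the fibre over $c\in H(\BF)$ has
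\[
\frac{|Y(\BF)|}{|H(\BF)|}\sum_\chi\frac{\chi(x_1)\cdots\chi(x_a)\chi(c^{-1})}{\chi(1)^{a-1}}
\]
points, where $\chi$ runs over the irreducible characters of $H(\BF)$. We have $|\chi(c^{-1})|\leq\chi(1)$ and $\sum_\chi|\chi(x_i)|^2\leq|\BF|^r$. By \cite{LaS}, we also have $\chi(1)\geq(|\BF|^r-1)/2$ for $\chi\neq1$. So the non-trivial characters contribute $O(|\BF|^{r-r(a-2)/2})=o(1)$ to the sum. (For $\SL_2$ and $a\geq4$, the same conclusion follows from $|\chi(x_i)|\leq2$.)

Every component of a fibre has dimension at least $\dim Y-\dim H$. So the Lang--Weil estimates prove the claim in large characteristic, and it follows in characteristic zero by constructibility. Taking $a=k$, we obtain all assertions of the lemma except the last.

\emph{Step 2: the smooth locus.} Let $Y^\circ$ be the locus where $f$ is smooth. A tuple outside $Y^\circ$ fixes a non-zero vector of $\Fh$. This vector is semisimple because $x_1$ is regular semisimple, so the tuple lies in a proper Levi subgroup $L$. Since $\dim(C_i\cap L)\leq\dim C_i-2$, the complement of $Y^\circ$ has codimension at least $2a-\dim H>\dim H$. By Step 1, the map $f\colon Y^\circ\to H$ is smooth and surjective with connected fibres. Moreover $Y^\circ$ is simply connected, because each $C_i$ is.

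\emph{Step 3: the first cohomology.} Split the $k$ classes into two groups, each of size greater than $\dim H$. We obtain maps $f\colon Y^\circ\to H$ and $f'\colon Y'^\circ\to H$, and we compose $f'$ with inversion. Then $X^\circ=Y^\circ\times_HY'^\circ$ is a dense open subset of the smooth variety $X$. So it suffices to show that $\rmH^1(X^\circ,\BF_2)=0$.

We have $f'_*\BF_2=\BF_2$ and $\rmH^1(Y'^\circ,\BF_2)=0$. The Leray spectral sequence therefore embeds $\rmH^0(H,R^1f'_*\BF_2)$ in $\rmH^2(H,\BF_2)$, which vanishes because $H$ is $2$-connected. Since $f$ is smooth and surjective with connected fibres, we get $\rmH^0(Y^\circ,f^*R^1f'_*\BF_2)=0$. Smooth base change and the Leray spectral sequence of $X^\circ\to Y^\circ$ now give $\rmH^1(X^\circ,\BF_2)=\rmH^1(Y^\circ,\BF_2)=0$.
\end{proof}

\begin{thebibliography}{BBDJS15}
\bibitem[AM20]{AM} M. Abouzaid and C. Manolescu, \emph{A sheaf-theoretic model for $\SL(2,\BC)$ Floer homology}, J. Eur. Math. Soc. 22 (2020).
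\bibitem[BBBJ15]{BBBJ} O. Ben-Bassat, C. Brav, V. Bussi and D. Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015).
\bibitem[BBDJS15]{BBDJS} C. Brav, V. Bussi, D. Dupont, D. Joyce and B. Szendr\H{o}i, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. 11 (2015).
\bibitem[BC07]{BC} H. Boden and C. Curtis, \emph{Splicing and the $\SL(2,\BC)$ Casson invariant}, arXiv:0707.4134.
\bibitem[BDIKP25]{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo and T. P\u{a}durariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.
\bibitem[Beh09]{Beh} K. Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. 170 (2009).
\bibitem[BFM02]{BFM} A. Borel, R. Friedman and J. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002).
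\bibitem[BH89]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).
\bibitem[CM18]{CM} L. C\^ot\'e and C. Manolescu, \emph{A sheaf-theoretic $\SL(2,\BC)$ Floer homology for knots}, arXiv:1811.07000.
\bibitem[GS26]{GS} S. Gunningham and P. Safronov, \emph{Skein modules via perverse sheaves}, arXiv:2612.40928.
\bibitem[HK25]{HK} L. Hennecart and T. Kinjo, \emph{The BPS decomposition theorem}, arXiv:2509.21298.
\bibitem[HLR11]{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).
\bibitem[Jor23]{Jor} D. Jordan, \emph{Langlands duality for skein modules of 3-manifolds}, arXiv:2302.14734.
\bibitem[Kau24]{Kau} \v{S}. Kaubrys, \emph{Cohomological Donaldson--Thomas theory for local systems on the $3$-torus}, arXiv:2409.16013.
\bibitem[Kin25]{Kin} T. Kinjo, \emph{Multiplicative dimensional reduction}, arXiv:2511.16342.
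\bibitem[KS90]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[KT25]{KT} Y. Kojima and Y. Tachikawa, \emph{On homomorphisms from finite subgroups of $\mathrm{SU}(2)$ to Langlands dual pairs of groups}, arXiv:2505.01253.
\bibitem[KW07]{KW} A. Kapustin and E. Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007).
\bibitem[LS74]{LaS} V. Landazuri and G. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974).
\bibitem[LS05]{LiS} M. Liebeck and A. Shalev, \emph{Fuchsian groups, finite simple groups and representation varieties}, Invent. Math. 159 (2005).
\bibitem[NS23]{NS} F. Naef and P. Safronov, \emph{Torsion volume forms}, arXiv:2308.08369.
\bibitem[Pei26]{Pei} D. Pei, \emph{Gauge theory and skein modules}, arXiv:2601.16213.
\bibitem[PTVV13]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).
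\bibitem[SFFK21]{SFFK} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski, \emph{Quantitative sheaf theory}, arXiv:2101.00635.
\end{thebibliography}

\end{document}
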